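\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{A unitarity ceiling on the running on-mass-shell Higgs-boson coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use unitarity, analyticity and crossing to study how far the on-mass-shell (OMS) Higgs coupling $\lambda=M_H^2/2v^2$ can run. With $M_H^2$ the real part of the Higgs pole, we derive the bound $\lambda\le 8\pi/[3(0.908-\epsilon)]$ without expanding in the coupling or the width. The remainder $\epsilon$ is an explicit contribution from other scalars, inelastic channels and higher partial waves, and is below $0.0023\lambda$ at lowest order. The two-loop Higgs-boson widths indicate independently that $\lambda$ has a maximum at $7.6$--$8.0$. The OMS $\beta$ function then vanishes inside the range $\lambda\le10$ where Pad\'e summation was thought to give it to 2\%. We construct a summation that contains this zero, reproduces the three known coefficients, and is exact in the large-$N$ limit.
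\end{abstract}
\maketitle

\section{INTRODUCTION}

When gauge and Yukawa couplings are neglected, the Higgs sector of the standard model is an $O(4)$ scalar theory broken to $O(3)$. Its quartic coupling is fixed in the on-mass-shell (OMS) scheme by $\lambda=M_H^2/2v^2$, with $v=246$ GeV. The behavior of the theory at large $\lambda$ has been studied through the unitarity of perturbative amplitudes \cite{lqt}, through cutoff effects \cite{lw,hnv}, and through the running coupling $\lambda(\mu)$ \cite{nr}.

Durand and Jaczko \cite{dj} summed the three-loop OMS $\beta$ function \cite{lw,nr} with Pad\'e approximants. They found a spread below 2\% for $\lambda\le10$, and concluded that $\lambda(\mu)$ is reliable for $M_H\le800$ GeV and $\mu\le4$ TeV. The minimal subtraction (MS) series has since been extended to six and seven loops and analyzed in the same way \cite{kp,schnetz,shrock,gjj}. To our knowledge the OMS series still stands at three loops.

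A separate line of work concerns the Higgs mass itself. It saturates as the interaction grows in the large-$N$ limit \cite{einhorn}, and numerical results at the next order in $1/N$ put the saturation just below 1 TeV \cite{nlo}. Ghinculov and Binoth raised the possibility that the on-shell mass ceases to be a good parameter there \cite{gb}. Those papers give neither a bound at $N=4$ nor the consequences for $\beta$.

We obtain both here. Our main result is a nonperturbative inequality for the position of the Higgs pole in the $O(4)$ theory. It gives $\lambda\le9.23$ up to an explicit remainder, whereas the Pad\'e coupling for $M_H=800$ GeV reaches $20$ at 4 TeV. The derivation starts from a factorization of the $S$ matrix of the kind used for pions by Zheng {\it et al.} \cite{pku}. Guo, Sanz-Cillero and Zheng \cite{gsz} combined that factorization with crossing for narrow resonances, where $\ln|S|$ can be linearized. The new step is a bound on the logarithm for arbitrary width.

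We derive the inequality in Sec.~\ref{sec:unit}, estimate the maximum of $\lambda$ from two-loop data, and test the method against known results. In Sec.~\ref{sec:app} we use it to sum $\beta$ and to recalculate $\lambda(\mu)$.

\section{UNITARITY AND THE $\beta$ FUNCTION}
\label{sec:unit}

\subsection{Preliminary considerations}

With $x=\lambda/16\pi^2$, the OMS renormalization group equation is \cite{nr}
\begin{equation}
\mu\frac{dx}{d\mu}=\frac{\beta}{16\pi^2}=24x^2f(x),\qquad
f=1-13x+176.593\,x^2+\frac{\beta_3}{24}x^3+\cdots,
\label{rg}
\end{equation}
with $\beta_3$ unknown. This is a Callan--Symanzik equation. It describes the change in $M_H^2/2v^2$ when $M_H$ is varied at fixed bare coupling. Thus $\lambda(\mu)$ is the OMS coupling of a theory with Higgs mass $\mu$, and any bound on $M_H/v$ also bounds the running coupling.

We write the Higgs propagator as $i/[s-\Pi(s)]$, with the scalar multiplet normalized so that the Goldstone pole has unit residue. The mass can be defined in two ways. The standard convention is $M_H^2={\rm Re}\,\Pi(M_H^2)$. The pole convention is $M_H^2={\rm Re}\,s_p$, where $s_p$ is the complex pole. The two differ first at relative order $x^3$ \cite{gb}, so they have the same three-loop $\beta$ function and the same Pad\'e approximants. We treat both.

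Let $z=\Pi(M_H^2)/32\pi^2v^2$ in the first case and $z=s_p/32\pi^2v^2$ in the second, so that $x={\rm Re}\,z$. Define real quantities $w$, $\kappa$ and $\theta$ by
\begin{equation}
\frac1z=\frac1w+3\pi i\kappa,\qquad \tan\theta=3\pi\kappa w .
\label{zdef}
\end{equation}
The lowest-order width, $\Gamma=3\pi xM_H$, corresponds to $\kappa=1$. Taking the real part of $z$ gives the identities
\begin{equation}
\frac1x=\frac1w+9\pi^2\kappa^2w,\qquad
\lambda=\frac{8\pi}{3\kappa}\sin2\theta\le\frac{8\pi}{3\kappa}.
\label{circle}
\end{equation}
A lower bound on $\kappa$ is therefore a ceiling on $\lambda$. In the pole convention we write
\begin{equation}
\kappa_p=s_0\,{\rm Im}\frac1{s_p},\qquad s_0=\frac{32\pi v^2}{3}=(1.42\ {\rm TeV})^2 .
\end{equation}

\subsection{The Pad\'e error estimate}

The 2\% estimate of Ref.~\cite{dj} comes from the approximant $f[1,2]$, with $\beta_3$ set to five times the value $\beta_3'=-57572$ predicted by $f[1,1]$. Inverting the series in Eq.~(\ref{rg}) gives
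\begin{equation}
\frac1{f[1,2]}=1+13x-\frac{7.593\,x^2}{1+hx},\qquad
h=-\frac{\beta_3/24+2394.4}{7.593}.
\end{equation}
Here $h>0$ for every $\beta_3\le\beta_3'$. The last term is then less than 1.7\% of $1+13x$ for $\lambda\le10$, even as $\beta_3\to-\infty$. The small spread follows from the near equality of $176.593$ and $13^2$, and does not test the higher orders.

\subsection{A nonperturbative bound on $\lambda$}
\label{sec:bound}

Let $t_0$ and $t_2$ be the $S$ waves for Goldstone-boson scattering with isospin 0 and 2. Set $S=1+2it_0$ and, for $s>0$,
\begin{equation}
\eta=|S|,\quad g_I={\rm Im}\,t_I,\quad
G_I(s)=\frac1s\int_0^sg_I\,ds',\quad
a_I=\frac1\pi\int_0^\infty\frac{ds}{s^2}\,g_I .
\end{equation}
We assume the following standard properties. If the scalar theory requires an ultraviolet completion, they refer to the completed theory.

(i) {\it Analyticity.} $S$ is analytic and polynomially bounded for ${\rm Im}\,s>0$, and continuous up to the real axis.

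(ii) {\it Unitarity.} $\eta\le1$ and $0\le g_I\le1$.

(iii) {\it The low-energy theorem.} $t_0=2s/3s_0+O(s^2\ln s)$ as $s\to0$.

(iv) {\it The Adler sum rule} \cite{adler,fru}.
\begin{equation}
a_0=\frac1{s_0}+\frac52a_2-b,\qquad b=A_0+\frac32A_1-\frac52A_2 .
\label{aw}
\end{equation}
Here $A_I=\pi^{-1}\int_0^\infty ds\,s^{-2}\sum_{\ell\ge1}(2\ell+1)\,{\rm Im}\,t_{I\ell}$ contains the higher partial waves.

(v) {\it Crossing} \cite{cm}. On the upper edge of the left-hand cut,
\begin{equation}
{\rm Re}\,S(-s)=1+X(s)+Y(s),\qquad X=\frac43G_0+\frac{20}3G_2 .
\label{cross}
\end{equation}
The term $X$ comes from the crossed-channel $S$ waves, which contribute $-2(G_0+5G_2)/3$ to ${\rm Im}\,t_0(-s)$. The term $Y$ is the rest of the crossed absorptive parts. We do not need its partial-wave expansion to converge.

We will show that
\begin{equation}
\kappa_p\ge\kappa_0-\epsilon,\qquad
\kappa_0=\frac16+\frac78\ln\frac73=0.908,
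\label{main}
\end{equation}
where $\epsilon=\epsilon_1+\epsilon_2+\epsilon_3$ is given in Eqs.~(\ref{e12}) and (\ref{e3}). It vanishes if the Higgs boson is the only scalar resonance, $S$ has no singular factor, the scattering is elastic, and the absorptive parts are pure $S$ wave.

\subsubsection{Sum rule for the zeros of $S$}

By (i), the canonical factorization in a half plane \cite{duren} applies to $S$:
\begin{equation}
\ln|S(iy)|=\sum_j\ln\left|\frac{iy-s_j}{iy-s_j^*}\right|-y\,\tau(y)
+\frac y\pi\int_{-\infty}^\infty\frac{\ln|S(s)|}{s^2+y^2}\,ds .
\end{equation}
The $s_j$ are the zeros in the upper half plane, and $\tau\ge0$ accounts for a possible singular factor such as $e^{i\tau s}$. By (iii), $S$ does not vanish near the origin, $\ln|S|=O(s^2\ln|s|)$ for small real $s$, and $\ln|S(iy)|=-4y/3s_0+o(y)$. We may therefore divide by $-2y$ and let $y\to0$, with the result
\begin{equation}
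\sum_j\frac{{\rm Im}\,s_j}{|s_j|^2}+\frac{\tau(0)}2
=\frac2{3s_0}+\frac1{2\pi}\int_0^\infty\frac{ds}{s^2}\big[\ln\eta(s)+\ln|S(-s)|\big].
\label{trace}
\end{equation}
For an elastic resonance, the pole at $s_p$ is accompanied by a zero at $s_p^*$, which contributes $\kappa_p/s_0$ on the left. We define
\begin{equation}
\epsilon_1=s_0\Big[\sum_j\frac{{\rm Im}\,s_j}{|s_j|^2}+\frac{\tau(0)}2\Big]-\kappa_p,\qquad
\epsilon_2=-\frac{s_0}{2\pi}\int_0^\infty\frac{ds}{s^2}\ln\eta .
\label{e12}
\end{equation}
Thus $\epsilon_1$ counts further scalars, the singular factor, and any displacement of the Higgs zero by multiparticle decays. The term $\epsilon_2$ measures inelasticity. Equation (\ref{trace}) becomes
\begin{equation}
\kappa_p=\frac23+\frac{s_0}{2\pi}\int_0^\infty\frac{ds}{s^2}\ln|S(-s)|-\epsilon_1-\epsilon_2 .
\label{kp}
\end{equation}

\subsubsection{The left-hand cut}

Let $\phi(G)=\ln(1+4G/3)$. Since $|S|\ge|{\rm Re}\,S|$ and $G_2\ge0$, Eq.~(\ref{cross}) gives
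\begin{equation}
\ln|S(-s)|\ge\phi(G_0)+\ln\left|1+\frac Y{1+X}\right| .
\label{left}
\end{equation}
We claim that, whatever the shape of $g_0$,
\begin{equation}
\int_0^\infty\frac{ds}{s^2}\,\phi(G_0)\ge c\int_0^\infty\frac{ds}{s^2}\,g_0,\qquad
c=\int_0^1\phi\,dG=\frac74\ln\frac73-1 .
\label{lemma}
\end{equation}

To prove this, introduce the mean of $\phi$ over $[G,1]$,
\begin{equation}
m(G)=\int_0^1\phi\big(G+(1-G)y\big)\,dy .
\end{equation}
It is increasing and concave because $\phi$ is. It satisfies $m(0)=c$ and $(1-G)m'=m-\phi$. Hence $m'(0)=c$, and $0\le m'\le c$ on $[0,1]$. Using $s\,dG_0/ds=g_0-G_0$, we find
\begin{equation}
\phi(G_0)+s^2\frac d{ds}\,\frac{m(G_0)-c}{s}=c-(1-g_0)\,m'(G_0)\ge c\,g_0 ,
\end{equation}
where the last step uses $g_0\le1$. Now integrate with weight $ds/s^2$. The boundary term vanishes at infinity because $m$ is bounded, and at the origin because $G_0=o(s)$. This proves Eq.~(\ref{lemma}). Equality holds when $g_0$ is a unit step, so $c$ cannot be improved using only $0\le g_0\le1$.

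Equations (\ref{kp})--(\ref{lemma}) and the sum rule (\ref{aw}) now give
\begin{equation}
\kappa_p\ge\frac23+\frac c2+\frac{5c}4s_0a_2-\epsilon_1-\epsilon_2-\epsilon_3 .
\end{equation}
The higher partial waves have been collected in
\begin{equation}
\epsilon_3=\frac c2s_0b-\frac{s_0}{2\pi}\int_0^\infty\frac{ds}{s^2}\ln\left|1+\frac Y{1+X}\right| .
\label{e3}
\end{equation}
Since $a_2\ge0$ and $2/3+c/2=\kappa_0$, Eq.~(\ref{main}) follows.

\subsubsection{The ceiling}

For $\epsilon<\kappa_0$, Eqs.~(\ref{circle}) and (\ref{main}) give, in the pole convention,
\begin{equation}
\lambda\le\frac{8\pi}{3(\kappa_0-\epsilon)} .
\label{ceiling}
\end{equation}
At $\epsilon=0$ this is $\lambda\le9.23$, or $M_H\le1.06$ TeV. Unlike the bound of Ref.~\cite{lqt}, it does not assume that the $S$ waves are perturbative. A $\beta$ function that stays positive and continuous through the ceiling, as the Pad\'e approximants of Ref.~\cite{dj} do, carries $\lambda(\mu)$ into the forbidden region at finite $\mu$.

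The remainder contains neither of the large elastic $S$-wave contributions. We show in Appendix~\ref{app:low} that
\begin{equation}
\epsilon\le0.356\,x
\label{epslo}
\end{equation}
at lowest order. This is $0.023$ at $\lambda=10$. By contrast, reaching $\lambda=10$ requires $\epsilon\ge0.070$, and reaching $\lambda=20$ requires $\epsilon\ge0.48$. Equation (\ref{epslo}) does not bound higher orders or cutoff effects. For example, an additional narrow elastic scalar of mass $M'$ and width $\Gamma'$ would add $s_0\Gamma'/M'^3$ to $\epsilon_1$.

\subsection{The ceiling from the two-loop widths}
\label{sec:twoloop}

We can also calculate $\kappa$ directly, and in both conventions. The correction factors for the Higgs-boson widths into Goldstone bosons \cite{mw,ghin,frink} and fermions \cite{dkr} are
\begin{equation}
K=1+2.801x+62.06x^2,\qquad K_f=1+2.117x-32.66x^2 .
\end{equation}
We have included in $K$ the small additional term $0.03x^2$ that enters the total absorptive part \cite{gb}. The factor $K_f$ is the ratio of the Higgs and Goldstone wave-function renormalization constants. In our normalization, therefore, $-{\rm Im}\,\Pi(M_H^2)=3\pi xM_H^2K/K_f$, and in the standard convention
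\begin{equation}
\tan\theta=3\pi x\frac K{K_f},\qquad \frac K{K_f}=1+0.684x+93.27x^2+\cdots .
\end{equation}
By Eq.~(\ref{circle}), $\kappa=(K/K_f)\cos^2\theta$. The last factor subtracts $9\pi^2=88.83$ from the two-loop coefficient:
\begin{equation}
\kappa=1+0.684x+4.44x^2+O(x^3).
\label{kappa}
\end{equation}

This 95\% cancellation has a simple origin. Up to multiparticle states, unitarity gives $-{\rm Im}\,\Pi=3|V|^2/32\pi$, where $V$ is the proper Higgs--Goldstone vertex. Thus $\kappa=|vV/\Pi|^2$. When one Goldstone boson is soft, the Ward identity equates $vV$ to the difference of the Higgs and Goldstone self-energies. The chains of $s$-channel Goldstone loops are common to $vV$ and $\Pi$, and cancel in the ratio.

Since $w=x+O(x^3)$, Eq.~(\ref{kappa}) may be truncated as a series in either $w$ or $x$. Maximizing $x$ in Eq.~(\ref{circle}) gives $\lambda=7.62$ and $8.01$, respectively. We therefore estimate the maximum to be
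\begin{equation}
\lambda_*=7.6\mbox{--}8.0,\qquad M_H^*=960\mbox{--}985\ {\rm GeV}.
\label{star}
\end{equation}
To permit $\lambda=10$, the omitted terms in Eq.~(\ref{kappa}) would have to sum to $-0.22$ or less, while the two known corrections there are $+0.043$ and $+0.018$.

In the pole convention $\tan\theta=3\pi xK$ to this order \cite{gb}. Then $\kappa_p=1+2.801x-26.8x^2$, and $\lambda_*=7.8$. These estimates satisfy Eq.~(\ref{ceiling}) and agree with the saturation found numerically in the $1/N$ expansion \cite{nlo}.

\subsection{Tests}

\subsubsection{The one-loop width}

At first order in $x$, the right-hand side of Eq.~(\ref{kp}) can be evaluated from tree amplitudes. With $\epsilon_1=0$, we find in Appendix~\ref{app:low}
\begin{equation}
\kappa_p=1+\Big(19-6\sqrt3\,\pi+\frac{5\pi^2}3\Big)x+\cdots .
\label{check}
\end{equation}
This is exactly the one-loop coefficient of $K$ obtained from Feynman diagrams \cite{mw,frink}. The agreement checks Eqs.~(\ref{aw}) and (\ref{trace}), and shows that $\epsilon_1$ vanishes at this order.

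\subsubsection{The large-$N$ limit}
\label{sec:largeN}

With $n=N-1$ Goldstone bosons, replace $3$ by $n$ in Eq.~(\ref{zdef}). For $n\to\infty$ at fixed $nx$, the factor $24$ in Eq.~(\ref{rg}) becomes $2n$, and \cite{einhorn}
\begin{equation}
\frac{32\pi^2v^2}{\Pi(s)}=n\ln\frac{\Lambda^2}s+i\pi n ,
\end{equation}
with $\Lambda$ fixed by the bare coupling. In the standard convention, $\kappa=1$ and $\mu\,dw/d\mu=2nw^2$ exactly. Differentiating $1/x=1/w+\pi^2n^2w$ gives
\begin{equation}
f=1-\tan^2\theta=\frac{2\sqrt{1-4\xi}}{1+\sqrt{1-4\xi}},\qquad \xi=(\pi nx)^2 .
\label{exact}
\end{equation}
The OMS $\beta$ function has a square-root zero at $\lambda_*=8\pi/n$.

The Pad\'e sequence can also be found exactly. We have $f=2-C$, where $C=1/(1-\xi C)$. Set $C_0=1$ and $C_{j+1}=1/(1-\xi C_j)$. With $q=\tan^2\theta$, so that $\xi=q/(1+q)^2$, induction gives
\begin{equation}
C_j=(1+q)\frac{1-q^{j+1}}{1-q^{j+2}} .
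\end{equation}
The function $C_{2k}$ is a ratio of polynomials of degree $k$ in $\xi$, and agrees with $C=1+q$ through $\xi^{2k}$. It thus gives the diagonal approximant at $4k+1$ loops,
\begin{equation}
f[2k,2k]=f+\frac{(1-q^2)\,q^{2k+1}}{1-q^{2k+2}} .
\end{equation}
At the ceiling, where $f=0$, this equals $1/(k+1)$. The five-loop approximant gives $1/2$, and 37 loops are needed to reach $0.1$.

\section{APPLICATIONS: $\beta(\lambda)$ AND $\lambda(\mu)$ BELOW THE CEILING}
\label{sec:app}

\subsection{Summation of $\beta(\lambda)_{OMS}$}

These results suggest summing the flow of $w$ and treating the map from $w$ to $x$ exactly. We use the standard convention. Write $\mu\,dw/d\mu=24w^2f_w$. Differentiation of Eq.~(\ref{circle}) gives the identity
\begin{equation}
f=f_w\left[1-\Big(1+2\frac{d\ln\kappa}{d\ln w}\Big)(3\pi\kappa w)^2\right].
\label{sum}
\end{equation}
From $w=x+9\pi^2x^3+\cdots$ and Eq.~(\ref{rg}), $f_w=1-13w+265.42w^2+\cdots$. Its $[0,1]$ and $[1,1]$ approximants are
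\begin{equation}
\frac1{f_w}=1+\frac{13w}{1+\alpha w},\qquad \alpha=0\ \mbox{ and }\ \alpha=7.417 .
\label{fw}
\end{equation}
Equations (\ref{kappa}), (\ref{sum}) and (\ref{fw}) define the summation. With $\alpha=7.417$ it reproduces all three known OMS coefficients. In the large-$N$ limit, where $\kappa=f_w=1$, it gives the exact result (\ref{exact}).

The bracket in Eq.~(\ref{sum}) vanishes at $\lambda_*$, whatever form is chosen for $f_w$. Since $x(w)$ has a quadratic maximum there, $\beta\propto(\lambda_*-\lambda)^{1/2}$. The zero is a turning point rather than a fixed point. It is reached at a finite scale $\mu_*$, beyond which $\lambda$ falls while $|z|$ continues to grow.

Table~\ref{tab:beta} shows the spread over the two values of $\alpha$ and the two truncations of $\kappa$. These ranges are estimates. In the MS scheme, where the procedure can be tested, the $[0,1]$ and $[1,1]$ approximants give $f=0.55$--$0.76$ at $\lambda=10$. That range contains the four- and five-loop approximants of Ref.~\cite{dj}, $0.66$ and $0.71$.

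\begin{table}[h]
\caption{The ratio $f$ of the OMS $\beta$ function to its one-loop value.}
\label{tab:beta}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\lambda$ & 2 & 4 & 5 & 6 & 7 & $\lambda_*$\\ \hline
Pad\'e $[1,1]$ & 0.86 & 0.76 & 0.71 & 0.67 & 0.64 & 0.61--0.62\\
Eq.~(\ref{sum}) & 0.84--0.85 & 0.69--0.72 & 0.60--0.64 & 0.49--0.55 & 0.33--0.42 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

The two summations agree to 2\% only for $\lambda$ up to about 2. Ours is lower by 10--16\% at $\lambda=5$, and by one third to one half at $\lambda=7$.

\subsection{The running coupling $\lambda(\mu)$}

We start the evolution at $\mu=M_H$, as in Refs.~\cite{nr,dj}. The flow can be integrated in closed form (Appendix~\ref{app:run}), with the results in Table~\ref{tab:run}.

\begin{table}[h]
\caption{The running OMS coupling $\lambda(\mu)$.}
\label{tab:run}
\begin{ruledtabular}
\begin{tabular}{cccc}
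$M_H$ (GeV) & $\mu$ (TeV) & Pad\'e $[1,1]$ & Eq.~(\ref{sum})\\ \hline
500 & 2 & 3.23 & 3.17--3.21\\
500 & 4 & 4.37 & 4.17--4.27\\
800 & 1.5 & 7.9 & 6.9--7.2\\
800 & 2 & 9.9 & 7.5--7.9\\
800 & 4 & 20.0 & past the turning point
\end{tabular}
\end{ruledtabular}
\end{table}

For $M_H=500$ GeV the turning point lies at $\mu_*=16$--$23$ TeV, and the two summations agree to 5\% up to 4 TeV. For $M_H=800$ GeV it lies at $\mu_*=2.0$--$2.7$ TeV, inside the range previously considered reliable. At $\mu=M_H=125$ GeV the bracket in Eq.~(\ref{sum}) differs from unity by only $6\times10^{-5}$.

\subsection{Conclusions}

The inequality (\ref{main}) follows from properties (i)--(v) at any coupling. In the pole convention, it shows that the OMS coupling cannot run beyond $9.23$ unless other states, inelasticity or higher partial waves supply a definite part of the sum rule. We have evaluated that remainder only at lowest order, where it is too small by a factor of three to permit $\lambda=10$.

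The location of the maximum, $\lambda_*\simeq7.6$--$8.0$, is a perturbative estimate, as are the tables and the extension to the standard mass convention at $N=4$. They rest on the small corrections in Eq.~(\ref{kappa}) and on a summation that is exact at large $N$. We have not calculated $\beta_3$.

Subject to these qualifications, the Pad\'e $\beta$ function cannot be used up to $\lambda=10$, nor its running coupling up to 4 TeV for $M_H=800$ GeV. Equation (\ref{sum}) replaces it below the ceiling.

\appendix
\section{THE SUM RULE AT LOWEST ORDER}
\label{app:low}

We set $M_H=1$, so that $s_0=1/3\pi x$. The tree amplitudes are
\begin{equation}
T^0=3F(s)+F(t)+F(u),\qquad T^{1}=F(t)-F(u),\qquad T^{2}=F(t)+F(u),
\end{equation}
with $F(s)=32\pi^2x\,s/(1-s)$ and $T^I=32\pi\sum_\ell(2\ell+1)t_{I\ell}P_\ell$. Put $t=-ys$ and $p(y)=ys/(1+ys)$, and let angular brackets denote the average over $0\le y\le1$. Integrating over $s$ first, we obtain
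\begin{equation}
\int_0^\infty\frac{ds}{s^2}\Big\{\langle p^2\rangle,\ \langle p(y)p(1-y)\rangle,\ \langle p\rangle^2\Big\}
=\Big\{\frac12,\ \frac{\pi^2}{16}-\frac14,\ Q\Big\},\qquad Q=\frac{\pi^2}9-\frac23 .
\end{equation}
Unitarity then gives
\begin{equation}
s_0a_2=\frac{4Q}3x,\qquad
s_0A_1=\Big(\frac12-\frac{\pi^2}{24}\Big)x,\qquad
s_0A_2=\Big(\frac{19}{18}-\frac{23\pi^2}{216}\Big)x .
\end{equation}
The elastic isoscalar waves with $\ell\ge2$ equal the isotensor ones.

The isoscalar channel also contains two Higgs bosons. The production amplitude, divided by $32\pi$, is $-\sqrt3\,\pi x\,(E+1/t+1/u)$, with $E=(s+2)/(s-1)$. Summed over all waves, it contributes $Jx$ to $s_0(a_0+A_0)$. With $r=\sqrt{1-4/s}$,
\begin{align}
J&=\int_4^\infty\frac{ds}{s^2}\left[r(E^2+2)-\frac8s\Big(E-\frac1{s-2}\Big)\ln\frac{1+r}{1-r}\right]\nonumber\\
&=\big(6\sqrt3\,\pi-32\big)+\Big(\frac{23}2-\frac{29\pi^2}{24}\Big)=0.2226 .
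\end{align}
Let $J_0$ be its $S$-wave part, $0\le J_0\le J$. Then
\begin{equation}
\epsilon_2=J_0x,\qquad s_0b=\frac32s_0(A_1-A_2)+(J-J_0)x .
\label{blo}
\end{equation}

In perturbation theory $t_0$ grows only logarithmically. The dispersion relation for $t_0/s$ at $s=0$ therefore reads
\begin{equation}
\frac1{2\pi}\int_0^\infty\frac{ds}{s^2}(X+Y)=a_0-\frac2{3s_0}.
\label{pw}
\end{equation}
The term $X$ contributes $(a_0+5a_2)/3$. By Eq.~(\ref{aw}), $Y$ contributes $-2b/3$. Linearizing Eq.~(\ref{e3}) gives $\epsilon_3=\kappa_0s_0b$. Since $A_2\ge0$ and $\kappa_0<1$,
\begin{equation}
\epsilon_2+\epsilon_3\le\Big(\frac34-\frac{\pi^2}{16}+J\Big)x=0.356\,x .
\label{e23}
\end{equation}

It remains to determine $\epsilon_1$. Insert $\ln|S|=X+Y+2\,{\rm Re}\,t_0^2+\cdots$ and Eq.~(\ref{pw}) in Eq.~(\ref{kp}):
\begin{equation}
\kappa_p+\epsilon_1=s_0a_0-\epsilon_2+\frac{s_0}\pi\int_0^\infty\frac{ds}{s^2}\,{\rm Re}\,[t_0(-s)^2].
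\label{kplo}
\end{equation}
Equations (\ref{aw}) and (\ref{blo}) give
\begin{equation}
s_0a_0-\epsilon_2=1+\Big(\frac{59\pi^2}{216}-\frac{25}{18}-J\Big)x .
\end{equation}
At tree level,
\begin{equation}
t_0(-s)=3\pi x\Big[-\frac s{1+s}+\frac23\omega\Big],\qquad
\omega=\int_0^1\frac{ys\,dy}{1-ys+i0}.
\end{equation}
Rotation of the contour gives ${\rm Re}\int_0^\infty\omega^2ds/s^2=-Q$. Integration over $s$ first gives ${\rm Re}\int_0^\infty\omega\,ds/[s(1+s)]=1-\pi^2/12$. The last term in Eq.~(\ref{kplo}) is thus
\begin{equation}
3x\Big[1-\frac43\Big(1-\frac{\pi^2}{12}\Big)-\frac49Q\Big]=\Big(\frac{5\pi^2}{27}-\frac19\Big)x .
\end{equation}
The terms sum to the right-hand side of Eq.~(\ref{check}), which is the known value of $\kappa_p$. Hence $\epsilon_1$ has no term of order $x$, and Eq.~(\ref{e23}) gives Eq.~(\ref{epslo}).

\section{ANALYTIC RESULTS FOR THE RUNNING}
\label{app:run}

Equation (\ref{fw}) integrates to
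\begin{equation}
24\ln\frac\mu{M_H}=\Phi\big(w(\mu)\big)-\Phi\big(w(M_H)\big),\qquad
\Phi(w)=-\frac1w+13\ln\frac w{1+\alpha w}.
\end{equation}
Equation (\ref{circle}) converts between $w$ and $x$. The Pad\'e $[1,1]$ coupling follows from the same formula with $w$ replaced by $x$ and $\alpha=0.584$.

For example, $M_H=800$ GeV gives $x=0.03349$. With $\kappa$ truncated in $w$, the flow starts at $w=0.0381$ and turns at $w=0.0874$. The change in $\Phi$ is $25.6$ for $\alpha=0$ and $22.3$ for $\alpha=7.417$, so $\mu_*=2.3$ and $2.0$ TeV. With $\kappa$ truncated in $x$, the endpoints are $0.0380$ and $0.1014$. The changes in $\Phi$ are then $29.2$ and $25.1$, so $\mu_*=2.7$ and $2.3$ TeV.

\end{document}
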